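\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ft}{\mathfrak t}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sk}{\sqrt{\kappa}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\hess}{hess}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Real hypersurfaces with isometric Reeb flow]{Real hypersurfaces with isometric Reeb flow in homogeneous K\"ahler manifolds of reductive Lie groups}
\author{Claude}
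\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify real hypersurfaces with isometric Reeb flow in all simply connected homogeneous K\"ahler manifolds of reductive Lie groups. This covers all Hermitian symmetric spaces, of any type and possibly reducible, and all flag manifolds with any invariant K\"ahler metric. Up to K\"ahler factors, the hypersurfaces are curves, round spheres, certain tubes, certain horospheres, and a family of inhomogeneous hypersurfaces in products of a compact and a noncompact Hermitian symmetric space. In particular, an irreducible space in this class which is not symmetric contains no such hypersurface.
\end{abstract}

\maketitle

\section{Introduction}

A real hypersurface $M$ with unit normal $N$ in a K\"ahler manifold $(\bar M,J,g)$ carries the unit tangent vector field $\xi=-JN$, called its Reeb vector field. One says that $M$ has isometric Reeb flow if $\xi$ is a Killing vector field on $M$. We study the problem, raised by Berndt and Suh in \cite{BS2}, of finding these hypersurfaces when $\bar M$ is homogeneous.

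Okumura \cite{O} solved the problem for $\CC P^n$, and Berndt and Suh solved it for complex two-plane Grassmannians \cite{BS1} and for complex quadrics \cite{BS2}. In the quadric $Q^m$, $m\geq3$, the only examples are the tubes around $\CC P^k\subset Q^{2k}$. The most general classification known to us is their later one for irreducible Hermitian symmetric spaces of compact type \cite{BS3}, which yields the tubes in the left half of Table \ref{table}. In the noncompact case there are results for $\CC H^n$ by Montiel and Romero \cite{MR}, and for two families of rank two by Suh \cite{S1,S2}.

Here we treat every simply connected K\"ahler manifold $\bar M$ on which a connected reductive Lie group acts transitively by holomorphic isometries. This class contains all simply connected Hermitian symmetric spaces and the universal covers of all compact homogeneous K\"ahler manifolds.

\begin{table}[h]
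\centering\small
\begin{tabular}{|c|c||c|c||c|}
\hline
compact $B$ & $\Sigma$ & noncompact $B$ & $\Sigma$ & \\
\hline
$\CC P^n$ & $\CC P^k$ & $\CC H^n$ & $\CC H^k$ & $0\leq k<n$\\
$G_k(\CC^{k+l})$ & $G_k(\CC^{k+l-1})$ & $SU_{k,l}/S(U_kU_l)$ & $SU_{k,l-1}/S(U_kU_{l-1})$ & $k,l\geq2$\\
$Q^{2k}$ & $\CC P^k$ & $SO^o_{2,2k}/SO_2SO_{2k}$ & $\CC H^k$ & $k\geq3$\\
$SO_{2n}/U_n$ & $SO_{2n-2}/U_{n-1}$ & $SO^*_{2n}/U_n$ & $SO^*_{2n-2}/U_{n-1}$ & $n\geq5$\\
\hline
\end{tabular}
\smallskip
\caption{Totally geodesic $\Sigma\subset B$, with the standard embeddings. Note that $Q^4=G_2(\CC^4)$.}\label{table}
\end{table}

For an irreducible Hermitian symmetric space $B$, let $\kappa=\kappa(B)>0$ be the maximum of the absolute value of its holomorphic sectional curvature. A tangent vector has \emph{rank one} if this maximum is attained on the complex line which it spans. The \emph{standard potentials} on $B$ are the functions
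\[
\cos(\sk\,r)\ \ \text{($B$ compact)},\qquad \cosh(\sk\,r),\ \ e^{\sk\,b},\ \ \sinh(\sk\,s)\ \ \text{($B$ noncompact)}.
\]
Here $r$ is the distance to a submanifold $\Sigma$ from Table \ref{table}, and $b$ is a Busemann function of a geodesic whose tangent vectors have rank one. The last function occurs only for $B=\CC H^1$, with $s$ the signed distance to a geodesic.

\begin{thm}\label{main}
Let $M$ be a connected real hypersurface in a simply connected homogeneous K\"ahler manifold $\bar M$ of a reductive Lie group. The Reeb flow on $M$ is isometric if and only if there is a K\"ahler product decomposition $\bar M=\bar M'\times\bar M''$, where $\bar M''$ may be a point, such that either
\begin{itemize}
\item[(i)] $\dim_\CC\bar M'=1$ and $M$ is locally the product of a curve in $\bar M'$ with $\bar M''$,
\end{itemize}
or $M$ is an open part of $M'\times\bar M''$ with $M'\subset \bar M'$ one of the following:
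\begin{itemize}
\item[(ii)] a round sphere in $\CC^n$;
\item[(iii)] a tube around $\Sigma$ in $B$, with $(B,\Sigma)$ in Table \ref{table};
\item[(iv)] a horosphere with normal vectors of rank one in an irreducible Hermitian symmetric space of noncompact type;
\item[(v)] the hypersurface $\{f_1=tf_2\}$ in $B_1\times B_2$. Here $B_1$ is a compact and $B_2$ a noncompact irreducible Hermitian symmetric space with $\kappa(B_1)=\kappa(B_2)$, $f_i$ is a standard potential on $B_i$, and $t>0$ is a constant, with $t<1$ if $f_2=\cosh(\sk\,r)$.
\end{itemize}
\end{thm}

The theorem contains the classifications in \cite{BS2,BS3}, and its proof does not use them. It also decides the existence question.

\begin{cor}
A space $\bar M$ as in Theorem \ref{main} contains a real hypersurface with isometric Reeb flow if and only if one of its de Rham factors is flat, a Hermitian symmetric space of noncompact type, a complex Grassmannian, an even-dimensional quadric or $SO_{2n}/U_n$. In particular, there is none in an irreducible nonsymmetric flag manifold, whatever the invariant K\"ahler metric.
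\end{cor}

The horospheres in (iv) exist in odd-dimensional complex hyperbolic quadrics as well, so the nonexistence statement for these spaces in \cite{S2} has to be corrected. Next, in the compact irreducible case completeness forces $M$ to be homogeneous \cite{BS2,BS3}. We can say how far this extends.

\begin{cor}
The hypersurfaces in (ii), (iii) and (iv) are homogeneous. Those in (v) are complete, but the principal curvature belonging to $\xi$ is not constant. In particular, $\CC P^n(\kappa)\times\CC H^m(-\kappa)$ contains compact inhomogeneous real hypersurfaces with isometric Reeb flow for all $n,m\geq1$.
\end{cor}

We do not obtain a classification for homogeneous K\"ahler manifolds without a transitive reductive group. Further examples occur there; see the end of Section \ref{examples}.

The paper is arranged as follows. Section \ref{ambient} describes the ambient spaces and their curvature. Section \ref{subbundle} studies invariant subbundles of $T\bar M$ which are tangent to $M$. In Section \ref{examples} we verify the examples. In Section \ref{transport} we derive a transport equation for $\xi$ and a criterion for $\xi$ to extend to a Killing vector field on $\bar M$.

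Theorem \ref{main} is proved in Section \ref{proof}. We first show that each factor of $\bar M$ in which $N$ has a component is Einstein. It follows that, except in case (i), $M$ is a level set of a Killing potential whose gradient has constant length along $M$. On a compact factor we test this condition on the two-spheres invariant under a maximal torus. This leads to a pair of minuscule weights and explains why only the types $A$ and $D$ occur, a question asked in \cite{BS3}. Noncompact factors are handled by Jacobi fields and duality, and products by separation of variables.

\section{The ambient spaces}\label{ambient}

Let $\bar\nabla$ be the Levi Civita connection of $\bar M$ and $R(X,Y)=[\bar\nabla_X,\bar\nabla_Y]-\bar\nabla_{[X,Y]}$. We identify $T\bar M$ with $T^{1,0}\bar M$ by $u\mapsto u'=(u-iJu)/\sqrt2$ and put
\[
\la u,v\ra=g(u',\overline{v'}),\qquad R(u,\bar v,w,\bar z)=g(R(u',\overline{v'})w',\overline{z'}).
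\]
The last expression is symmetric in $u,w$ and in $v,z$, and
\begin{equation}\label{sectional}
2g(R(u,v)v,u)=R(u,\bar u,v,\bar v)-{\rm Re}\,R(u,\bar v,u,\bar v).
\end{equation}

By Matsushima \cite{Ma} and Borel \cite{Bo}, $\bar M$ is a K\"ahler product of a flat factor $\CC^d$ and of factors $F=G/K$, where $G$ is simple and $K$ is compact, connected and the centralizer of a torus. Such a factor has the following description. Take a maximal torus $T\subset K$, the root system $\Delta$ of $\fg^\CC$, the Killing form $(\,,)$ and root vectors with $(E_\beta,E_{-\beta})=1$. There are a positive system $\Delta^+$ and $\lambda\in i\ft$ such that, with $\lambda_\beta=(\lambda,\beta)$, the roots of $K$ are those with $\lambda_\beta=0$, and
\[
T_o^{1,0}F=\fn=\bigoplus_{\beta\in\Delta_F^+}\CC E_\beta,\qquad g(E_\beta,E_{-\beta})=-\lambda_\beta\quad(\beta\in\Delta_F^+).
\]
Here $\Delta_F^+$ is the set of positive roots with $\lambda_\beta\neq0$. The simple roots in $\Delta_F^+$ are called \emph{painted}, and $\Delta_F^+$ consists of the positive roots involving a painted root. On $\Delta_F^+$ the number $\lambda_\beta$ is positive for compact roots and negative for noncompact roots.

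If $G$ is compact, $F$ is a flag manifold. If not, exactly one simple root is noncompact; it is painted and has coefficient one in the highest root $\theta$. Then $F$ is a bundle of flag manifolds over a Hermitian symmetric space. When there is only one painted root, $F$ is a flag manifold with $b_2=1$ or an irreducible Hermitian symmetric space of noncompact type, and it is Einstein with nonzero Einstein constant.

Let $\Lambda$ be the Nomizu operator, that is, the difference between $\bar\nabla$ and the canonical connection of $G/K$. Nomizu's formula gives, for $\beta,\gamma\in\Delta_F^+$,
\begin{equation}\label{nomizu}
\Lambda(E_\beta)E_\gamma=\frac{\lambda_\gamma}{\lambda_\beta+\lambda_\gamma}[E_\beta,E_\gamma],\qquad
\Lambda(E_{-\beta})E_\gamma=[E_{-\beta},E_\gamma]_\fn ,
\end{equation}
the first expression being zero when $\beta+\gamma$ is not a root. See Itoh \cite{I} for compact $G$; the computation does not depend on the signs of the $\lambda_\beta$. Let $e_\beta$ be the unit vector in the direction of $E_\beta$ and $R_{\beta\gamma}=R(e_\beta,\bar e_\beta,e_\gamma,\bar e_\gamma)$. The curvature formula for invariant connections reads
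\[
\lambda_\beta R_{\beta\gamma}E_\gamma=(\beta,\gamma)E_\gamma-[\Lambda(E_\beta),\Lambda(E_{-\beta})]E_\gamma .
\]
Hence, for $\beta,\gamma\in\Delta^+_F$ and distinct painted roots $\sigma,\sigma'$,
\begin{equation}\label{bisectional}
R_{\beta\beta}=\frac{(\beta,\beta)}{\lambda_\beta},\qquad R_{\theta\gamma}=\frac{(\theta,\gamma)}{\lambda_\theta},\qquad R_{\sigma\sigma'}=\frac{(\sigma,\sigma')}{\lambda_\sigma+\lambda_{\sigma'}}.
\end{equation}
By $T$-invariance, $R(e_\beta,\bar e_\gamma,e_{\beta'},\bar e_{\gamma'})=0$ unless $\beta+\beta'=\gamma+\gamma'$. This gives at once:

\begin{lm}\label{test}
Let $\beta\neq\gamma$ be roots in $\Delta_F^+$ such that each of $2\beta$, $\beta+\gamma$, $2\gamma$ is a sum of two roots in $\Delta_F^+$ in only one way. For $v=\sum v_\delta e_\delta$, the vector $Y=\bar v_\gamma e_\beta-\bar v_\beta e_\gamma$ is orthogonal to $\CC v$, and
\[
R(v,\bar Y,v,\bar Y)=v_\beta^2v_\gamma^2(R_{\beta\beta}+R_{\gamma\gamma}-4R_{\beta\gamma}).
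\]
\end{lm}

Now let $B$ be an irreducible Hermitian symmetric space, and put $\epsilon=1$ if $B$ is compact and $\epsilon=-1$ otherwise. By the polydisc and polysphere theorems \cite{W}, a unit vector can be written as $v=\sum t_jv_j$ with $t_j\geq0$. The $v_j$ are unit vectors tangent to the factors of a totally geodesic product of complex curves of curvature $\epsilon\kappa$, and each is conjugate to $e_\theta$. Thus $v$ has rank one if and only if just one $t_j$ is nonzero. Taking $Y=t_kv_j-t_jv_k$ we find $R(v,\bar Y,v,\bar Y)=2\epsilon\kappa t_j^2t_k^2$, and so:

\begin{lm}\label{rankone}
If $R(v,\bar Y,v,\bar Y)=0$ for all $Y\perp\CC v$, then $v$ has rank one.
\end{lm}

For a unit vector $v$ of rank one, \eqref{bisectional} gives a splitting $T_pB=\CC v\oplus W_1\oplus W_0$ into complex subspaces on which the Hermitian form $R(Y,\bar Y,v,\bar v)$ has the eigenvalues $\epsilon\kappa$, $\epsilon\kappa/2$, $0$. We have $W_1\neq0$ if $\dim_\CC B\geq2$. The Jacobi operator $R_v=R(\cdot,v)v$ equals $\epsilon\kappa$ on $\RR Jv$, $\epsilon\kappa/4$ on $W_1$ and $0$ on $W_0$.

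\section{The maximal invariant subbundle $\cD$ of $TM$}\label{subbundle}

Let $M$ be a connected real hypersurface in $\bar M$. Passing to a double cover, we may assume that $N$ is globally defined. Write $\eta=g(\cdot,\xi)$, $JX=\phi X+\eta(X)N$ and $SX=-\bar\nabla_XN$, and let $\cC=\ker\eta$ be the maximal complex subbundle of $TM$. For the induced connection we have $\nabla_X\xi=\phi SX$. Hence the Reeb flow is isometric if and only if $S\phi=\phi S$. We assume this from now on, except in Section \ref{examples}. Then $S\xi=\alpha\xi$ for a function $\alpha$, and $S$ is complex linear on $\cC$.

Fix a factor $F=G/K$. An element $a\in G$ which maps $o$ to the $F$-component of $p\in\bar M$ identifies $\fn$ with a subspace of $T_p\bar M$. We call this a \emph{frame} at $p$. For a nonempty open set $U\subset M$, let $\fd_U$ be the space of vectors in $\fn$ which are orthogonal to $\CC N$ in all frames at all points of $U$. It is $K$-invariant, hence a sum of root spaces. It defines an invariant subbundle $\cD$ of $T\bar M$ which lies in $\cC$ along $U$.

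\begin{lm}\label{ideal}
The space $\fd=\fd_U$ has the following properties.
\begin{itemize}
\item[(a)] $[\fn,\fd]\subset\fd$. If $\fd\neq0$, then $e_\theta\in\fd$, and $\la Se_\theta,e_\theta\ra=0$ in every frame along $U$.
\item[(b)] Suppose that, for some $0\neq H\in i\ft$, the space $\fd$ contains all $E_\beta$ with $\beta\in\Delta_F^+$ and $(\beta,H)\neq0$. Then $\fd=\fn$. In particular, $\fd=\fn$ if $E_\sigma\in\fd$ for a painted root $\sigma$.
\end{itemize}
\end{lm}

\begin{proof}
(a) Let $z$ be a section of $\cD$. We differentiate $\la z,N\ra=0$ in the direction $Y\in\cC$. The canonical connection preserves $\cD$, so
\begin{equation}\label{dz}
\la\Lambda(Y)z,N\ra=\la z,SY\ra ,
\end{equation}
where $\Lambda(Y)$ depends only on the $F$-component of $Y$. The right-hand side is antilinear in $Y$. Therefore the complex linear endomorphism $Y\mapsto\Lambda(Y^{1,0})z$ of $T_p\bar M$ preserves the complex hyperplane $\cC_p$. By \eqref{nomizu} it raises the heights of roots and so is nilpotent. It thus induces zero on the line $T_p\bar M/\cC_p$, which means that its image lies in $\cC_p$. Taking $Y$ and $z$ to be root vectors we get $[\fn,\fd]\subset\fd$.

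Consequently $\fd$ is stable under all positive root vectors, and contains $E_\theta$ unless it is zero. Finally put $Y=z=e_\theta$ in \eqref{dz}. The left-hand side vanishes by \eqref{nomizu}.

(b) The root vectors with $(\beta,H)\neq0$ generate a nonzero ideal of $\fg^\CC$. Hence $\fk^\CC+\fd+\bar\fd$ generates $\fg^\CC$, and the iterated brackets of sections of $\cD$ span $TF$. These brackets are tangent to $M$ along $U$, so $\fd=\fn$. If $E_\sigma\in\fd$, then by (a) $\fd$ contains $E_\beta$ for all positive roots $\beta$ involving $\sigma$, and we take for $H$ the fundamental coweight of $\sigma$.
\end{proof}

\section{Tubes, horospheres and mixed hypersurfaces}\label{examples}

A function $f$ is a \emph{Killing potential} if $\hess f$ commutes with $J$, or equivalently, if $V=-J\grad f$ is a holomorphic Killing vector field. We always write
\[
q=|\grad f|^2=|V|^2 .
\]
If $q$ is a positive constant on an open part of a level set of $f$, then the Reeb vector field of this hypersurface is a constant multiple of $V$, so its flow is isometric. We assume here only a condition on one level. Killing potentials for which $q$ is a function of $f$ throughout a compact K\"ahler manifold were studied by Derdzinski and Piccione \cite{DP}.

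\begin{lm}\label{rotation}
Let $f$ be a Killing potential on an irreducible Hermitian symmetric space $B$ with a critical point $o$. Suppose that $(\hess f)_o$ has exactly one nonzero eigenvalue $\nu$, and that all eigenvectors for $\nu$ have rank one. Let $r$ be the distance to the component $\Sigma$ of the critical set through $o$. Then $f$ is an affine function of $\cos(\sk\,r)$ if $B$ is compact, and of $\cosh(\sk\,r)$ otherwise.
\end{lm}

\begin{proof}
The submanifold $\Sigma$ is totally geodesic with $T_o\Sigma=\ker(\hess f)_o$. The transvections along $\Sigma$ commute with $V$, so the hypothesis holds at every point of $\Sigma$. Along a unit speed normal geodesic $\gamma$ of $\Sigma$, the field $V$ is the Jacobi field with $V(0)=0$ and $V'(0)=-\nu J\dot\gamma$. As $\dot\gamma$ has rank one, $\grad f$ equals $\nu\kappa^{-1/2}\sin(\sk\,t)\dot\gamma(t)$ or $\nu\kappa^{-1/2}\sinh(\sk\,t)\dot\gamma(t)$. Now integrate along a shortest geodesic from $\Sigma$ to the given point.
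\end{proof}

Each compact $\Sigma$ in Table \ref{table} is a component of the fixed point set of a circle which acts on its normal spaces by scalar multiplication. In the four rows, the circle is given by scalar multiplication on a subspace of $\CC^{n+1}$, by scalar multiplication on a line in $\CC^{k+l}$, by the complex structure of $\RR^{2k+2}$, and by the rotations of a plane in $\RR^{2n}$. The other component of the fixed point set is, up to isometry, again in the table. Since the circle fixes a point of $\Sigma$, it also acts on the noncompact dual.

In the usual models of the tangent spaces, the normal spaces of $\Sigma$ consist of arbitrary vectors, of matrices with one nonzero row, of isotropic vectors (see \cite{BS2}), and of bivectors $e_n\wedge v$, respectively. All these have rank one. By Lemma \ref{rotation}, $\cos(\sk\,r)$ and $\cosh(\sk\,r)$ are Killing potentials. The centralizer of the circle is transitive on the unit normal bundle of $\Sigma$, so the tubes are homogeneous.

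Next let $B$ be noncompact and let $b$ be a Busemann function as in the introduction. Then $v=-\grad b$ has rank one everywhere, and $\hess b=\sqrt{-R_v}$, as for every Busemann function on a symmetric space of noncompact type. For $f=e^{\sk\,b}$ we obtain
\begin{equation}\label{horo}
\hess f=\kappa f\ \text{ on }\CC v,\qquad \hess f=\tfrac12\kappa f\ \text{ on }W_1,\qquad \hess f=0\ \text{ on }W_0 .
\end{equation}
So $f$ is a Killing potential. Its level sets are horospheres, which are homogeneous. For instance, the three-dimensional complex hyperbolic quadric is the Siegel upper half space $\{Z=X+iY\}$ of degree two. There $\partial/\partial x_{11}$ has potential and length both proportional to $(Y^{-1})_{11}$.

Finally, $f=\sinh(\sk\,s)$ on $\CC H^1$ satisfies $\hess f=\kappa f g$. Thus all standard potentials are Killing potentials, and
\begin{equation}\label{quadratic}
q=\kappa(1-f^2)\ \ \text{($B$ compact)},\qquad q=\kappa(f^2-\delta)\ \ \text{($B$ noncompact)},
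\end{equation}
where $\delta=1,0,-1$ for $f=\cosh(\sk\,r),\ e^{\sk\,b},\ \sinh(\sk\,s)$.

\begin{prop}\label{converse}
The hypersurfaces in Theorem \ref{main} have isometric Reeb flow. In case (v), $M'$ is a closed embedded hypersurface on which $\alpha$ is not constant.
\end{prop}

\begin{proof}
The factor $\bar M''$ plays no role. Cases (i) and (ii) are clear, and (iii) and (iv) follow from \eqref{quadratic}. In case (v) consider the Killing potential $f=f_1-tf_2$. On $\{f=0\}$ we have
\[
q=\kappa(1-f_1^2)+\kappa t^2(f_2^2-\delta)=\kappa(1-\delta t^2)>0 .
\]
So this level is regular and has isometric Reeb flow. On it $\grad q=-2\kappa f_1\grad f$, whence
\[
\alpha=-\frac{g(\grad q,\grad f)}{2q^{3/2}}=\frac{\sk\,f_1}{\sqrt{1-\delta t^2}} ,
\]
which is not constant.
\end{proof}

If $f_2=\cosh(\sk\,r)$ with $r$ the distance to a point of $\CC H^m$, then $M'$ is compact. For $B_1=\CC P^1$ and $B_2=\CC H^1$ the examples are totally umbilical hypersurfaces of the conformally flat space $S^2\times\RR H^2$.

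The list does not remain complete without a transitive reductive group. A homogeneous bounded domain has a transitive split solvable group \cite{VGP}, whose Lie algebra has a one-dimensional ideal $\RR V$. Thus $a_*V=\chi(a)V$ for a character $\chi$. The Bergman metric is Einstein with nonzero constant, so $V$ has a potential $f$ which is a constant multiple of ${\rm div}\,JV$. Then $f\circ a=\chi(a)^{-1}f$ and $q\circ a=\chi(a)^{-2}q$, and $q/f^2$ is constant. Hence every such domain, symmetric or not, contains hypersurfaces with isometric Reeb flow.

\section{The transport equation and some consequences}\label{transport}

In this section $\bar M$ may be any K\"ahler manifold. We extend $S$ to $T\bar M|_M$ by $SN=\alpha N$, so that $S$ is Hermitian. Put
\[
A=JS,\qquad h=\xi\alpha,\qquad PY=\eta(Y)N-g(Y,N)\xi .
\]
The Reeb flow preserves $g$ and $\xi$. It also preserves the restriction of the K\"ahler form to $M$, because this form is closed and annihilated by $\xi$. So it preserves $\phi$ and $\phi S=\nabla\xi$, and therefore $S|_\cC$. We lift the flow to unitary maps of $T\bar M|_M$ by sending $N$ to $N$. The corresponding Lie derivative is
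\[
\cL=\bar\nabla_\xi-A,
\]
as one checks on $TM$ and on $N$. On tensors, $A$ acts as a derivation. On $TM$ we have $\cL S=h\,\eta\otimes\xi$.

\begin{lm}\label{transporteq}
For all $X\in TM$,
\begin{equation}\label{ode}
\bar\nabla_X\xi=AX,\qquad\bar\nabla_XA=R(X,\xi)+h\,\eta(X)P .
\end{equation}
\end{lm}

\begin{proof}
The first equation follows from $\xi=-JN$. The Lie derivative of the connection on $T\bar M|_M$ is $[\cL,\bar\nabla_X]-\bar\nabla_{[\xi,X]}=R(\xi,X)+\bar\nabla_XA$. Since $\nabla$ is invariant under the flow, the Gauss and Weingarten formulae show that it also equals $h\,\eta(X)P$.
\end{proof}

The identities in the next lemma are contained, in real notation, in \cite[Section 2]{BS3}.

\begin{lm}\label{curvature}
For all $Y\in\cC$,
\begin{align}
R(N,\bar Y,N,\bar Y)&=0,\label{star}\\
R(Y,\bar Y,N,\bar N)&=2\la(S^2-\alpha S)Y,Y\ra,\label{riccati}\\
Y\alpha&=g(R(N,JN)JN,Y).\label{dalpha}
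\end{align}
\end{lm}

\begin{proof}
Differentiating $A\xi=\alpha N$ gives $R(Y,\xi)\xi=(S^2-\alpha S)Y+(Y\alpha)N$. The normal component is \eqref{dalpha}. By \eqref{sectional},
\[
R(Y,\bar Y,N,\bar N)+{\rm Re}\,R(N,\bar Y,N,\bar Y)=2\la(S^2-\alpha S)Y,Y\ra .
\]
Multiplying $Y$ by unit complex numbers separates the two terms on the left.
\end{proof}

\begin{lm}\label{continuation}
Let $\pi$ be the orthogonal projection onto a parallel complex subbundle of $T\bar M$. If $\pi N=0$ on a nonempty open subset of $M$, then $\pi N=0$ and $\pi S=0$ on all of $M$.
\end{lm}

\begin{proof}
We have $\pi R(X,\xi)=R(X,\pi\xi)$, and $\pi P$ is linear in $\pi\xi$. By \eqref{ode}, the pair $(\pi\xi,\pi A)$ satisfies a homogeneous linear differential equation along every curve in $M$. It vanishes on the given open set, hence everywhere.
\end{proof}

\begin{prop}\label{extension}
Let $\bar M$ be simply connected and real analytic with constant scalar curvature. If $h=0$, then $\xi$ is the restriction of a holomorphic Killing vector field on $\bar M$.
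\end{prop}

\begin{proof}
We show by induction that $\Theta_k=\cL(\bar\nabla^kR)$ vanishes along $M$ for all $k\geq0$. Since $h=0$, the lifted flow preserves the connection on $T\bar M|_M$. It therefore preserves the curvature of this connection, that is, $\Theta_0(X,Y,\cdot,\cdot)=0$ for $X,Y\in TM$. For $k=0$ put $D=\Theta_0$.

Let $k\geq1$ and assume $\Theta_j=0$ for $j<k$. Differentiating $\Theta_{k-1}=0$ along $M$ shows that $\Theta_k$ vanishes when its outermost derivative argument is tangent to $M$. By the Ricci identities, a commutator of derivative arguments in $\bar\nabla^kR$ is a sum of contractions of tensors $\bar\nabla^iR\otimes\bar\nabla^jR$ with $i+j=k-2$. So $\Theta_k$ is symmetric in its $k$ derivative arguments. Hence $\Theta_k=g(N,\cdot)^{\otimes k}\otimes D$ for an algebraic K\"ahler curvature tensor $D$. The second Bianchi identity gives $D(X,Y,\cdot,\cdot)=0$ for $X,Y\in TM$.

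In both cases, $J$-invariance now gives $D(N,Y,\cdot,\cdot)=0$ for $Y\in\cC$. Thus $D$ is a multiple of $(N\wedge\xi)\otimes(N\wedge\xi)$. Its scalar contraction vanishes because the scalar curvature is constant. So $D=0$, which completes the induction.

By a theorem of Nomizu \cite{N}, a vector $v$ and a skew-symmetric endomorphism $A$ at a point of a simply connected analytic Riemannian manifold are the value and the covariant derivative of a global Killing vector field, provided $(\bar\nabla_v-A)\bar\nabla^kR=0$ for all $k\geq 0$. So there is a Killing field $V$ with $(V,\bar\nabla V)=(\xi,A)$ at one point of $M$. Both pairs solve \eqref{ode} with $h=0$, so $V=\xi$ on $M$. The tensor $[\bar\nabla V,J]$ is parallel and vanishes at one point, so $V$ is holomorphic.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

In view of Proposition \ref{converse}, it remains to classify the connected hypersurfaces $M$ with isometric Reeb flow. We call a factor of $\bar M$, including $\CC^d$, \emph{active} if the component of $N$ in it is not identically zero. By Lemma \ref{continuation} this component is then nonzero on an open dense subset of $M$, and $S$ vanishes on the inactive factors.

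\begin{prop}\label{einstein}
An active factor $F=G/K$ has only one painted root.
\end{prop}

\begin{proof}
We have $\fd_U\neq\fn$ for every $U$. Suppose that $\beta$ and $\gamma$ are roots such that $E_\beta,E_\gamma\notin\fd_U$ for every $U$. Then there is a point of $M$ at which neither $\la N,e_\beta\ra$ nor $\la N,e_\gamma\ra$ vanishes in all frames. These are analytic functions on the connected group $K$, so in some frame both are nonzero. If $\beta,\gamma$ also satisfy the hypothesis of Lemma \ref{test}, then \eqref{star} gives
\begin{equation}\label{edge}
R_{\beta\beta}+R_{\gamma\gamma}=4R_{\beta\gamma}.
\end{equation}

Let $G$ be compact. By Lemma \ref{ideal}(b), two distinct painted roots would satisfy \eqref{edge}. But by \eqref{bisectional} the left-hand side is positive and the right-hand side is not.

Let $G$ be noncompact, so that $\lambda_\theta<0$. We claim that $\fd_U=0$ for every $U$. Otherwise Lemma \ref{ideal}(a), \eqref{riccati} and \eqref{bisectional} give, in every frame along $U$,
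\[
0\leq2|Se_\theta|^2=R(e_\theta,\bar e_\theta,N,\bar N)=\sum_{\gamma\in\Delta_F^+}\frac{(\theta,\gamma)}{\lambda_\theta}|\la N,e_\gamma\ra|^2 .
\]
No term in the sum is positive. So $E_\gamma\in\fd_U$ whenever $(\gamma,\theta)\neq0$, and Lemma \ref{ideal}(b) yields the contradiction $\fd_U=\fn$.

Now suppose that a compact simple root is painted. Consider its component in the Dynkin diagram of the compact simple roots, and let $\beta\in\Delta_F^+$ be the highest root of this component. The maximal compact subalgebra of $\fg$ acts faithfully on the span of the noncompact positive root vectors, with highest weight $\theta$. Hence $(\beta,\theta)>0$, that is, $(\beta,\theta^\vee)=1$. Pairing with $\theta^\vee$ shows that $2\theta$ and $\beta+\theta$ are sums of two positive roots in only one way. The same holds for $2\beta$, by the maximality of $\beta$ among the roots supported in its component. So \eqref{edge} holds for $\beta$ and $\theta$. Since $R_{\theta\beta}=\frac12R_{\theta\theta}$, it says $R_{\beta\beta}=R_{\theta\theta}$. This is impossible because $\lambda_\beta>0>\lambda_\theta$.
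\end{proof}

Thus all active factors are Einstein. For symmetric spaces, the relation $hS|_\cC=0$ in the next proof was found by a different method in \cite{BS3}.

\begin{prop}\label{dichotomy}
Either $h=0$ on $M$, or $M$ is as in case (i).
\end{prop}

\begin{proof}
Put $\dot R=\cL R$. By the Gauss equation, $g(R(Y_1,Y_2)Y_3,X)$ for $Y_j\in\cC$ and $X\in TM$ involves only the curvature of $M$ and $S|_\cC$. So it is invariant under the Reeb flow. Using $J$-invariance as well, we see that $\dot R$ vanishes whenever three of its arguments lie in $\cC$. From \eqref{star} and \eqref{riccati} we get, for $Y\in\cC$,
\[
\dot R(N,\bar Y,N,\bar Y)=0,\qquad\dot R(Y,\bar Y,N,\bar N)=-2h\la SY,Y\ra .
\]
Expanding in $v=Y+zN$, we conclude that there is a Hermitian form $\tau$ with
\begin{equation}\label{tau}
\dot R(v,\bar v,v,\bar v)=|\la v,N\ra|^2\tau(v,v),\qquad\tau(Y,Y)=-8h\la SY,Y\ra\quad(Y\in\cC).
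\end{equation}

We work at a point where $N$ has a nonzero component in each active factor, and write $T_i$ for the tangent spaces of these factors. The restriction of $\dot R=(\bar\nabla_\xi-A)R$ to $T_i$ has zero Ricci contraction, since the factor is Einstein and $A$ is skew-Hermitian. In other words, the polynomial in \eqref{tau} is harmonic on $T_i$. Choose unitary coordinates on $T_i$ in which $\la v,N\ra$ is a multiple of $z_1$. Then
\[
0=\sum_j\partial_j\bar\partial_j(|z_1|^2\tau)=\tau+z_1\partial_1\tau+\bar z_1\bar\partial_1\tau+|z_1|^2\,{\rm tr}\,\tau ,
\]
and comparing coefficients gives $\tau=0$ on $T_i$.

For $u\in T_i$ and $v\in T_j$ with $i\neq j$, every term of $((\bar\nabla_\xi-A)R)(u,\bar v,u,\bar v)$ has arguments from two different factors and so vanishes. By \eqref{tau}, $\la u,N\ra\la N,v\ra\tau(u,v)=0$. Hence $\tau$ vanishes on $\bigoplus T_i$. As $S$ vanishes on the inactive factors, we obtain $hS|_\cC=0$ on a dense set, and so on $M$.

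Suppose now that $h\neq0$ on a connected open set $U$. There $S|_\cC=0$, so $\cC$ is integrable and $N$ is parallel along its leaves. Hence
\begin{equation}\label{flatnormal}
R(Y,Y')N=0\qquad(Y,Y'\in\cC).
\end{equation}
Moreover $\bar\nabla_XN\in\CC N$ for all $X\in TU$. If only $\CC^d$ is active, this says that $\CC N$ is a constant line in $\CC^d$ along $U$.

Assume that a nonflat factor $F$ is active, with Einstein constant $\rho\neq0$. If another factor were active, then $\cC$ would project onto $TF$ at generic points. By \eqref{flatnormal}, the $F$-component of $N$ would lie in the kernel of the Ricci tensor, which is impossible. So $N$ is tangent to $F$. For $Y\in\cC$, \eqref{flatnormal} gives $R(N,\bar N,N,\bar Y)=\rho\la N,Y\ra=0$, and likewise $R(N,\bar N,N,\bar N)=\rho$. Together with \eqref{star} and \eqref{flatnormal} this shows that
\[
R(u,\bar v,N,\bar z)=\rho\la u,N\ra\la N,v\ra\la N,z\ra\qquad(u,v,z\in T_pF).
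\]
By the symmetry of $R$ in its first and third arguments, two unit vectors with this property are either proportional or orthogonal. As $K$ is connected, $\CC N$ is therefore a $K$-invariant line, and so a root space. By Lemma \ref{ideal}(b), at some point of $U$ it is the root space of the painted root $\sigma$. Invariance under $K$ then forces $\sigma$ to be orthogonal to all other simple roots. Thus $\dim_\CC F=1$.

In both cases $N$ is tangent along $U$ to a K\"ahler factor of complex dimension one. By Lemma \ref{continuation} this holds on all of $M$, which is case (i).
\end{proof}

When $h=0$, Proposition \ref{extension} shows that $M$ lies in a level set of a Killing potential, with $q=1$ on $M$. We now classify such potentials on a single factor.

\begin{prop}\label{compact}
Let $f$ be a Killing potential on a flag manifold $F$ with $b_2=1$. Suppose that $q$ is a constant $q_0>0$ on a nonempty open part $M$ of a level set $\{f=c\}$. Then $F$ occurs in Table \ref{table}, both components of the critical set of $f$ are as in the table, and $f$ is an affine function of a standard potential.
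\end{prop}

\begin{proof}
Write $F=G/K$, where $G$ is the identity component of the full group of holomorphic isometries. It is simple because $b_2=1$. We realize $F$ as the adjoint orbit of $\lambda$ in $i\fg$. Up to an additive constant, $f$ is a height function $f(\mu)=(\mu,x)$ with $x\neq0$, and we may assume $x\in i\ft$.

The fixed points of $T$ form the Weyl group orbit $W\lambda$. For $\mu\in W\lambda$ and a root $\beta$ with $(\mu,\beta)\neq0$, let $Z=Z_{\mu,\beta}$ be the orbit of $\mu$ under the three-dimensional subgroup belonging to $\beta$. This is a complex curve in $F$, and a round sphere in an affine three-space of $i\fg$. Its poles are $\mu$ and $s_\beta\mu$. The field $V$ is tangent to $Z$ and rotates it with angular speed $|(\beta,x)|$. We call $Z$ \emph{steep} if $(\beta,x)\neq0$. If $Z$ is steep and $f_-<f_+$ are the values of $f$ at its poles, then on $Z$
\begin{equation}\label{sphere}
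q=\Pi_Z(f),\qquad \Pi_Z(y)=2|(\beta,x)|\,\frac{(y-f_-)(f_+-y)}{f_+-f_-}.
\end{equation}
The main point is that
\begin{equation}\label{crossing}
\Pi_Z(c)=q_0\quad\text{for every steep }Z,
\end{equation}
although we do not know beforehand that $Z$ meets $M$.

First, some translate $aZ$, $a\in G$, meets $M$ transversally at some point. Otherwise $\fd_M\neq0$, and so $E_\theta\in\fd_M$ by Lemma \ref{ideal}(a). This means $(x,\Ad(a)E_\theta)=0$ whenever $a\cdot o\in M$. The function $a\mapsto(x,\Ad(a)E_\theta)$ represents a holomorphic section of a line bundle over $G/T$. Vanishing on a real hypersurface, it vanishes identically. This gives $x=0$, a contradiction.

The function $q$ lies in the finite-dimensional $G$-invariant space spanned by the inner products of Killing fields. Hence, for some $n$, all the functions $q_a=(q\circ a)|_Z$ belong to the space $\mathcal P_n$ of polynomial functions of degree at most $n$ on the sphere $Z$. The functions $f_a=(f\circ a)|_Z$ lie in $\mathcal P_1$. For $a$ in a nonempty open subset of $G$, the zero set of $f_a-c$ is a circle, and $q_a-q_0$ vanishes on an arc of it. Then $q_a-q_0\in(f_a-c)\mathcal P_{n-1}$.

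Let $p_1,\dots,p_m$ be a basis of $\mathcal P_{n-1}$. The vectors
\[
(f_a-c)p_1,\ \dots,\ (f_a-c)p_m,\ q_a-q_0
\]
in $\mathcal P_n$ depend analytically on $a$ and are linearly dependent on an open set. So they are dependent for all $a$. When $a$ is the identity, the first $m$ of them are independent, because $f|_Z$ is not constant. Therefore $f-c$ divides $\Pi_Z(f)-q_0$ as a polynomial function on $Z$, and so it divides the constant $\Pi_Z(c)-q_0$. Since $f-c$ has zeros on the complexified sphere, this constant is zero. This proves \eqref{crossing}.

In particular $f_-<c<f_+$ for every steep sphere. If $\mu\in W\lambda$ and $f(\mu)\leq c$, it follows that
\[
f(\mu)-f(s_\beta\mu)=(\mu,\beta^\vee)(\beta,x)\leq0
\]
for all roots $\beta$. So $-\mu$ and $x$ lie in a common closed Weyl chamber, and $f(\mu)$ is the minimum of $f$ on $W\lambda$. In the same way, $f(\mu)\geq c$ implies that $f(\mu)$ is the maximum. Thus $f$ takes exactly two values on $W\lambda$, and $f_\pm$ are the same for all steep spheres.

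By \eqref{sphere} and \eqref{crossing}, $|(\beta,x)|$ is the same for all steep spheres, and hence so is $|(\mu,\beta^\vee)|=(f_+-f_-)/|(\beta,x)|$. We rescale $x$ and $\lambda$ so that both numbers are one. As $W$ acts irreducibly, every root is nonorthogonal to some element of $W\lambda$ and to some element of $Wx$. It follows that
\[
(\beta,x)\in\{0,\pm1\}\quad\text{and}\quad(\lambda,\beta^\vee)\in\{0,\pm1\}\qquad\text{for all roots }\beta .
\]
Up to $W$, therefore, $\lambda$ is a minuscule weight and $x$ is a minuscule coweight. The oscillation $f_+-f_-$ of $(\cdot,x)$ on $W\lambda$ equals $1$.

The types $G_2$, $F_4$ and $E_8$ have no minuscule weights. For $B_n$ and $C_n$, $n\geq2$, we would get $F=SO_{2n+1}/U_n=SO_{2n+2}/U_{n+1}$ or $F=\CC P^{2n-1}$, and $G$ would not be the full group. For $E_6$ and $E_7$ the oscillation is $2$ and $3$.

For $A_n$, with the $i$-th fundamental weight and the $k$-th fundamental coweight, the oscillation is $\min(i,k,n+1-i,n+1-k)$. This yields the first two rows of Table \ref{table}. For $D_n$, $n\geq4$, it is $1$ exactly when one of $\lambda,x$ is the vector weight and the other a half-spin weight, or when $n=4$ and they are different half-spin weights. Up to triality this yields the last two rows. In each case $x$ generates one of the circles described in Section \ref{examples}, and Lemma \ref{rotation} completes the proof.
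\end{proof}

\begin{prop}\label{noncompact}
Let $f$ be a Killing potential on an irreducible Hermitian symmetric space $B$ of noncompact type. If $q$ is a positive constant on a nonempty open part $M$ of a level set of $f$, then $f$ is an affine function of a standard potential.
\end{prop}

\begin{proof}
On $\CC H^1$, the elliptic, parabolic and hyperbolic Killing fields give the three kinds of standard potentials. So let $\dim_\CC B\geq2$. We may assume that $M$ is connected, $q=1$ on $M$ and $N=\grad f$. Then $(V,\bar\nabla V)=(\xi,A)$ on $M$.

By \eqref{star} and Lemma \ref{rankone}, $N$ has rank one. We have $\xi\alpha=0$ since $V$ is a Killing field, and so $\alpha$ is constant by \eqref{dalpha}. By \eqref{riccati}, $S$ preserves $W_1$ and $W_0$, and
\begin{equation}\label{eigen}
S^2-\alpha S+\kappa/4=0\ \text{ on }W_1,\qquad S^2-\alpha S=0\ \text{ on }W_0 .
\end{equation}
Since $W_1\neq0$, we get $\alpha^2\geq\kappa$.

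Along a normal geodesic $\gamma$ of $M$, the field $V$ is the Jacobi field with $V(0)=\xi$ and $V'(0)=-\alpha\xi$. Hence
\[
\grad f=u\dot\gamma,\qquad u(t)=\cosh(\sk\,t)-\frac{\alpha}{\sk}\sinh(\sk\,t).
\]
After adding a constant to $f$ we have $f=u'/\kappa$ and $q=u^2$ along all these geodesics. Thus
\begin{equation}\label{qf}
q=\kappa f^2-(\alpha^2-\kappa)/\kappa
\end{equation}
on an open set, and by analyticity on $B$. Taking Hessians at a critical point $o$ of $f$, we obtain
\begin{equation}\label{hessian}
(\hess f)_o^2=\kappa f(o)(\hess f)_o .
\end{equation}
Here $(\hess f)_o\neq0$, because $V\neq0$.

Let $\alpha^2>\kappa$. Then $u$ has a zero, so $f$ has a critical point $o$. By \eqref{hessian}, $(\hess f)_o$ has exactly one nonzero eigenvalue. By \eqref{qf} all regular levels of $f$ have isometric Reeb flow, so $\grad f$ has rank one wherever it is nonzero. Approaching $o$ along an eigenvector for the nonzero eigenvalue, we see that this eigenvector has rank one. Lemma \ref{rotation} shows that $f$ is an affine function of $\cosh(\sk\,r)$, where $r$ is the distance to the critical set $\Sigma$ through $o$.

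To identify $\Sigma$, note that $V$ belongs to the isotropy algebra at $o$. So it also defines a Killing field on the compact dual $B^*$, with the same covariant derivative at $o$. Lemma \ref{rotation} applies to its potential, and then so does Proposition \ref{compact}. Hence the dual of the pair $(B,\Sigma)$ is in Table \ref{table}, and so is $(B,\Sigma)$.

Let $\alpha^2=\kappa$. Replacing $f$ by $-f$ if necessary, we have $\alpha=\sk$ and $u=e^{-\sk\,t}$. At a critical point, \eqref{qf} would give $f(o)=0$, contradicting \eqref{hessian}. So $\grad f/|\grad f|$ is a smooth unit vector field on $B$. The normal geodesics of $M$ are among its flow lines, and therefore $M$ has no focal points. An eigenvalue $\sk$ of $S$ on $W_0$ would produce a focal point at distance $1/\sk$. By \eqref{eigen} we conclude that $S$ equals $\sk$, $\sk/2$ and $0$ on $\CC N$, $W_1$ and $W_0$.

Fix $p\in M$, and let $b$ be the Busemann function with $b(p)=0$ and $\grad b=-N$ at $p$. By \eqref{horo}, the Killing potentials $f$ and $-e^{\sk\,b}/\sk$ have the same gradient and Hessian at $p$. So they differ by a constant.
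\end{proof}

We can now finish the proof. By Propositions \ref{dichotomy} and \ref{extension} we may assume that $\xi$ is the restriction of a holomorphic Killing field $V=-J\grad f$. The component of $V$ along the inactive factors is holomorphic and vanishes on $M$, so it is zero. By Proposition \ref{einstein}, the nonflat active factors are irreducible. Hence $V$ is a sum of Killing fields of the active factors \cite{HM}. We diagonalize the linear part of $V$ on $\CC^d$, and so split $\CC^d$ into lines which we also count as factors.

Let $V_1,\dots,V_k$ be the nonzero components of $V$, with potentials $f_i$ and $q_i=|V_i|^2$. Let $\bar M'$ be the product of the corresponding factors. On $M$ we have
\[
f_1+\dots+f_k=c,\qquad q_1+\dots+q_k=1 .
\]
The zero set of $V_i$ is a proper complex analytic subset, so there is a point of $M$ at which all $V_i$ are nonzero. Freezing all variables but the $i$-th near this point, we see that $q_i$ is a positive constant on an open part of a level set of $f_i$.

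On a nonflat factor, Proposition \ref{compact} or \ref{noncompact} shows that $f_i$ is an affine function of a standard potential. By \eqref{quadratic}, $q_i=\Pi_i(f_i)$ for a quadratic polynomial with $\Pi_i''=-2\epsilon_i\kappa_i$. On a line $\CC$, the field $V_i$ is a rotation or a translation. Then, up to a constant, $f_i=\nu_i|z-z_i|^2/2$ or $f_i$ is linear, and $q_i=\Pi_i(f_i)$ with the constant derivative $\Pi_i'=2\nu_i$ or $\Pi_i'=0$.

If $k=1$, we are in case (i), (iii) or (iv). Let $k\geq2$. Then $\sum\Pi_i(y_i)=1$ on an open subset of the hyperplane $\sum y_i=c$, and so $\Pi_i'(y_i)=\Pi_j'(y_j)$ there for all $i,j$. For $k\geq3$ this forces all $\Pi_i''$ to vanish, and for $k=2$ it gives $\Pi_1''+\Pi_2''=0$.

If all $\Pi_i''$ vanish, then $\bar M'=\CC^k$ and the constants $\Pi_i'$ are equal. If they are zero, $M$ lies over a hyperplane of $\CC^k$, which is case (i). Otherwise $M$ lies over a round sphere, which is case (ii).

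In the remaining case $\bar M'=B_1\times B_2$, with $B_1$ compact, $B_2$ noncompact and $\kappa(B_1)=\kappa(B_2)=\kappa$. Adjusting $c$, we may assume $f_i=a_i\tilde f_i$ with standard potentials $\tilde f_i$ and constants $a_i\neq0$. By \eqref{quadratic},
\[
1=q_1+q_2=\kappa(a_1^2-\delta a_2^2)+\kappa c\,(c-2f_1)
\]
on $M$. Since $f_1$ is not constant on $M$, we get $c=0$ and $a_1^2>\delta a_2^2$. Thus $\tilde f_1=t\tilde f_2$ on $M$, with $t=-a_2/a_1$ and $\delta t^2<1$. As $-\tilde f_1$ is a standard potential too, we may take $t>0$. This is case (v), and Theorem \ref{main} is proved. The two corollaries follow from the theorem and Section \ref{examples}. \qed

\begin{thebibliography}{99}

\bibitem{BS1} J.~Berndt and Y.~J.~Suh, Real hypersurfaces with isometric Reeb flow in complex two-plane Grassmannians, \emph{Monatsh. Math.} \textbf{137} (2002), 87--98.

\bibitem{BS2} J.~Berndt and Y.~J.~Suh, Real hypersurfaces with isometric Reeb flow in complex quadrics, \emph{Internat. J. Math.} \textbf{24} (2013), 1350050; arXiv:1301.0411.

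\bibitem{BS3} J.~Berndt and Y.~J.~Suh, Real hypersurfaces with isometric Reeb flow in K\"ahler manifolds, \emph{Commun. Contemp. Math.} \textbf{23} (2021), 1950039; arXiv:1703.04701.

\bibitem{Bo} A.~Borel, K\"ahlerian coset spaces of semisimple Lie groups, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{40} (1954), 1147--1151.

\bibitem{DP} A.~Derdzinski and P.~Piccione, K\"ahler manifolds with geodesic holomorphic gradients, arXiv:1703.03062.

\bibitem{HM} J.~Hano and Y.~Matsushima, Some studies on Kaehlerian homogeneous spaces, \emph{Nagoya Math. J.} \textbf{11} (1957), 77--92.

\bibitem{I} M.~Itoh, On curvature properties of K\"ahler C-spaces, \emph{J. Math. Soc. Japan} \textbf{30} (1978), 39--71.

\bibitem{Ma} Y.~Matsushima, Sur les espaces homog\`enes k\"ahl\'eriens d'un groupe de Lie r\'eductif, \emph{Nagoya Math. J.} \textbf{11} (1957), 53--60.

\bibitem{MR} S.~Montiel and A.~Romero, On some real hypersurfaces of a complex hyperbolic space, \emph{Geom. Dedicata} \textbf{20} (1986), 245--261.

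\bibitem{N} K.~Nomizu, On local and global existence of Killing vector fields, \emph{Ann. of Math.} \textbf{72} (1960), 105--120.

\bibitem{O} M.~Okumura, On some real hypersurfaces of a complex projective space, \emph{Trans. Amer. Math. Soc.} \textbf{212} (1975), 355--364.

\bibitem{S1} Y.~J.~Suh, Hypersurfaces with isometric Reeb flow in complex hyperbolic two-plane Grassmannians, \emph{Adv. in Appl. Math.} \textbf{50} (2013), 645--659.

\bibitem{S2} Y.~J.~Suh, Isometric Reeb flow in complex hyperbolic quadrics, arXiv:1608.02290.

\bibitem{VGP} \`E.~B.~Vinberg, S.~G.~Gindikin and I.~I.~Pyatetskii-Shapiro, Classification and canonical realization of complex homogeneous bounded domains, \emph{Trudy Moskov. Mat. Obshch.} \textbf{12} (1963), 359--388.

\bibitem{W} J.~A.~Wolf, Fine structure of Hermitian symmetric spaces, in: \emph{Symmetric Spaces}, Dekker, New York, 1972, 271--357.

\end{thebibliography}

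\end{document}
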